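\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Maximal enhancement of CO oxidation on Pt(110)\\ by a single moving laser spot}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask how much one laser spot can raise the average rate of CO oxidation on Pt(110) when every motion and power modulation of the spot is allowed.
We use the model and reaction conditions for which Qiao {\it et al.} found an optimal constant scanning speed.
On a ring of length $L$, the best average rate is proved to lie between $R_*-200/L$ and $R_*+56/L$, where $R_*\approx9.87$ is the rate of an unstable uniform steady state.
For their ring this is an enhancement of 133--144\%, compared with about 20\% for their stable dragged pulses and up to 70\% for unstable ones.
The lower bound is reached from the CO-poisoned state by a feedback policy.
The upper bound extends to anisotropic diffusion and to two dimensions.
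\end{abstract}

\maketitle

\section{Introduction}

Whether a reactor should be run at a steady state is an old question in process design.
Periodic operation can raise the average productivity~\cite{Horn,Bailey}, and feedback can give access to steady states that would otherwise never be observed~\cite{Aris,Hjelmfelt}.
The usual approach is to choose a family of operating policies and tune its parameters.
It does not tell us how much could be gained outside that family.

The question is harder for a catalytic surface, where a policy can vary in space as well as in time.
CO oxidation on Pt(110) is a natural test case, since its patterns are well understood~\cite{Imbihl} and can be manipulated with a focused laser beam~\cite{Wolff}.
Such a beam has been used to increase CO$_2$ production~\cite{twists} and to suppress chemical turbulence~\cite{Punckt}.

Qiao {\it et al.}~\cite{Qiao} moved the spot around a circle at constant speed and found, in experiments and computations, that the average rate has a maximum as a function of this speed.
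In their computations with isotropic diffusion, stable dragged pulses improve on the CO-poisoned (quenched) state by up to about 20\%.
The solution branch then becomes unstable, peaks at 70\%, and collapses.
They proposed more complex motions as a subject for further work.
We know of no later result that improves these figures in their setting, or that bounds what other policies could achieve.

Here we keep their model, ring, spot and reaction conditions, and optimize over all motions and power modulations of the spot.
We prove upper and lower bounds on the optimum which agree as the ring becomes long, and which differ by less than 4\% in rate on their ring.
The best rate is about 2.4 times the quenched rate.
It is obtained by holding most of the surface near an unstable steady state.

Several known ideas enter the proofs.
The upper bound uses an auxiliary function, as in bounds on time averages~\cite{Tobasco} and in dissipativity tests for optimal steady operation~\cite{Angeli}.
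One moving actuator imitates several fixed ones through relaxed controls~\cite{Warga}; Azmi {\it et al.}~\cite{Azmi} used this to stabilize linear parabolic equations with a signed input.
Steering along a family of steady states goes back to Coron and Tr\'elat~\cite{Coron}, and was applied to bistable equations with constrained controls in Ref.~\cite{Pouchol}.
Our contribution is an auxiliary function that is sharp for this reaction, and a family of steady states that a heating-only spot of fixed size and bounded power can follow on an arbitrarily long ring.

We first describe the model and the admissible policies.
We then state the result for isotropic diffusion, prove the two bounds, and turn to anisotropic diffusion and two dimensions.
The last section discusses what remains to be settled before an experiment.

\section{Modelling}

The Krischer-Eiswirth-Ertl model~\cite{KEE} describes the CO coverage $u$, the oxygen coverage $v$ and the fraction $w$ of the $1\times1$ surface phase.
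With the effect of heating shown separately, it reads
\begin{align}
u_t&=A(u)-R-\Delta k_1u+\nabla\cdot(D\nabla u),\label{u}\\
v_t&=B-R,\label{v}\\
w_t&=(k_3+\Delta k_3)[f(u)-w],\label{w}
\end{align}
where
\begin{gather*}
A(u)=a(1-u^3)-k_1u,\qquad R=(k_2+\Delta k_2)uv,\\
B=Sq^2,\qquad S=b(2+w),\qquad q=1-u-1.25v.
\end{gather*}
Here $R$ is the local CO$_2$ production rate, and we write $R_0=k_2uv$ and $U=(u,v,w)$.
The function $f$ is 0 for $u\le0.2$, is 1 for $u\ge0.5$, and in between equals
\[
f(u)=-(u^3-1.05u^2+0.3u-0.026)/0.0135 .
\]

The conditions of Ref.~\cite{Qiao} are $T=541$~K, $p_{\rm CO}=4.68\times10^{-5}$~mbar and $p_{\rm O_2}=1.33\times10^{-4}$~mbar.
They give, in s$^{-1}$,
\begin{gather*}
a=14.67,\qquad b=15.58,\\
k_1=8.92,\qquad k_2=273.8,\qquad k_3=0.149 .
\end{gather*}
A local temperature rise $\theta$, in kelvin, changes the rate constants by
\[
\Delta k_i=k_i\left[e^{\epsilon_i\theta/(541+\theta)}-1\right],
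\]
with $\epsilon_1=35.35$, $\epsilon_2=9.30$ and $\epsilon_3=6.51$.
These rounded constants are treated as exact.
The $\Delta k_i$ are convex in $\theta$, so for $0\le\theta\le5$
\begin{equation}
0\le(\Delta k_1,\Delta k_2,\Delta k_3/k_3)\le(3.42,\,24.4,\,0.062)\,\frac{\theta}{5}.\label{dk}
\end{equation}

The domain $\Omega$ is a ring of length $L$ or a rectangle with periodic boundary conditions.
The coefficient $D(x)$ is smooth and positive (a symmetric positive definite matrix in two dimensions), and is not affected by the laser.
Lengths are in the unit of Ref.~\cite{Qiao}, about 5.6~$\mu$m, in which their ring has $L=800$.
In this unit the mean of their two diffusion coefficients is 1, and isotropic diffusion will mean $D=1$.

As in Ref.~\cite{Qiao}, the temperature follows the spot instantly and rises by at most 5~K:
\begin{equation}
\theta(x,t)=5\,p(t)\,g\bigl(x-X(t)\bigr).\label{theta}
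\end{equation}
The profile $g$ is the periodized Gaussian $\exp(-|x|^2/8)$, of standard deviation 2, normalized to maximum 1.
(All our estimates also hold for $\exp(-|x|^2/4)$.)
Every Fourier coefficient of $g$ is positive, and on a ring $\int g\,dx<5.014$.
A {\it policy} consists of a path $X(t)$ of bounded speed and a piecewise continuous power fraction $p(t)\in[0,1]$.
Constant-speed dragging is the case $p=1$, $X=ct$.
We write $\langle\cdot\rangle$ for the upper limit, at long times, of the average over space and time.

Solutions that start in the box
\[
K=[0.14,0.76]\times[0.007,0.3]\times[0,1]
\]
remain in it for any heating $0\le\theta\le5$.
This follows from the maximum principle and the inequalities on its faces:
\begin{equation}
\begin{array}{ll}
u=0.14:&A-\Delta k_1u>12.9>12.6>R,\\
u=0.76:&A<1.452<1.456<R,\\
v=0.007:&B>1.66>1.59>R,\\
v=0.3:&B<11<11.4<R,
\end{array}\label{faces}
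\end{equation}
together with $0\le f\le1$.
All initial states below are continuous and take values in $K$.

\section{Analytical results}

Without the laser the model has a stable quenched state $U_q$, with rate $R_q$, and an unstable uniform state $U_*$, with rate $R_*$.
We will see that
\begin{equation}
4.079<R_q<4.109,\qquad 9.853<R_*<9.871 .\label{rates}
\end{equation}
Our main result concerns isotropic diffusion on a ring.

{\it Theorem 1. Let $D=1$ and $L\ge40$, and let the surface start in the quenched state. Every policy satisfies
\begin{equation}
\langle R\rangle\le R_*+56/L,\label{upper}
\end{equation}
and there is a feedback policy with}
\begin{equation}
\langle R\rangle\ge R_*-200/L.\label{lower}
\end{equation}

For $L=800$, Eq.~(\ref{rates}) places the best enhancement $\langle R\rangle/R_q-1$ between 133\% and 144\%.
As $L\to\infty$ it tends to $R_*/R_q-1\approx141\%$, although the laser power per unit length tends to zero.
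All numbers in the proof come from evaluating explicit formulas.

{\bf Uniform Steady States.}
Multiple steady states are a known feature of this model~\cite{KEE,Bar}, but we need quantitative information about them.
Fix $u\in[0.14,0.76]$ and set $w=f(u)$.
The equation $B=R_0$ has exactly one root $v=V(u)$ with $q>0$, and $0.007<V<0.3$ by Eq.~(\ref{faces}).
Each zero of
\[
\varphi(u)=A(u)-k_2uV(u)
\]
gives a uniform steady state.
It is easier to work with the explicit functions
\[
Q(u)=1-u-\frac{1.25A(u)}{k_2u},\qquad E(u)=A-SQ^2,
\]
where $S=b[2+f(u)]$.
Subtracting $0=k_2uV-Sq^2$ from $E$ gives
\begin{equation}
\varphi=\frac{k_2u}{k_2u+1.25S(q+Q)}\,E .\label{phiE}
\end{equation}
On $[0.418,0.76]$ we have $0<q,Q<1-u$.
The prefactor therefore lies in $(0,1)$, and it exceeds 0.7 for $u\ge0.5$.
Table~\ref{values} lists the values that we use.

\begin{table}[t]
\caption{Values of $A$, $Q$ and $E$, rounded to the last digit shown.}\label{values}
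\begin{ruledtabular}
\begin{tabular}{lccr}
$u$&$A$&$Q$&$E$\\\hline
0.418&9.8700&0.47420&$0.0019$\\
0.419&9.8534&0.47364&$-0.0052$\\
0.5&8.3763&0.42352&$-0.0074$\\
0.55&7.3233&0.38921&$0.2428$\\
0.6&6.1493&0.35321&$0.3181$\\
0.65&4.8433&0.31598&$0.1765$\\
0.676&4.1083&0.29625&$0.0061$\\
0.677&4.0792&0.29549&$-0.0019$
\end{tabular}
\end{ruledtabular}
\end{table}

Between these values $E$ is controlled by
\[
E''=-6au-S''Q^2-4S'QQ'-2S(Q'^2+QQ''),
\]
where $Q'=-1+1.25a(u^{-2}+2u)/k_2$ and $Q''=-2.5a(u^{-3}-1)/k_2$.
On $[0.418,0.5]$ each factor is monotone, and
\[
\begin{array}{ll}
Q\in[0.423,0.475],&S\in[43.8,46.74],\\
-Q'\in[0.56,0.666],&S'\in[0,62],\\
-Q''\in[0.937,1.701],&-S''\in[470,1039].
\end{array}
\]
Hence $0<E''<324$ there.
On $[0.5,0.76]$, $S$ is constant, $Q'^2>0.44$ and $|QQ''|<0.4$, so $E''<0$.

It follows that $\varphi$ has exactly one zero $u_*$ in $[0.418,0.5]$, and that $u_*<0.419$.
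There are two more zeros in $[0.5,0.76]$.
The larger one, $u_q\in(0.676,0.677)$, has $\varphi'(u_q)<0$.
The zeros $u_*$ and $u_q$ define $U_*$ and $U_q$.
Their rates are $A(u_*)$ and $A(u_q)$, which gives Eq.~(\ref{rates}).

Convexity gives $E<0.002$ on $[0.418,0.5]$.
On $[0.5,0.68]$, extending the secants through $u=0.55,0.6$ and through $u=0.6,0.65$ gives $E<0.47$.
Thus
\begin{equation}
\varphi(u)<1.34u-0.18\quad\text{on }[0.418,0.68].\label{phiup}
\end{equation}

At $U_q$ we have $f'=0$.
With $D=1$, a Fourier mode of wavenumber $j$ then has the eigenvalue $-k_3$ and the eigenvalues of a $2\times2$ block.
This block has negative trace and determinant $(2.5Sq+k_2u)[j^2-\varphi'(u_q)]>0$, so all modes decay.
At $U_*$ the principal $2\times2$ minors of the Jacobian sum to about $-740$, so $U_*$ is unstable by the Routh-Hurwitz criterion.

{\bf Upper Bound.}
We prove a statement that contains Eq.~(\ref{upper}).

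{\it Theorem 2. For every $\Omega$ and $D$, every initial state in $K$, and every heating field $0\le\theta(x,t)\le5$,}
\begin{equation}
\langle R\rangle\le R_*+2.2\langle\theta\rangle .\label{general}
\end{equation}

A star will denote a value at $U_*$.
Table~\ref{values} gives
\[
\begin{array}{ll}
q_*\in(0.4736,0.4743),&k_2v_*\in(23.51,23.62),\\
w_*\in(0.8167,0.8207),&S_*\in(43.88,43.95),
\end{array}
\]
and $f'_*\in(3.942,3.973)$.
We choose constants $m$, $n$, $\gamma_0$ so that $B+mR_0-nA+\gamma_0(f-w)$ has zero gradient at $U_*$:
\begin{align*}
m&=2.5S_*q_*/(k_2u_*)\in(0.4528,0.4554),\\
\gamma_0&=bq_*^2\in(3.494,3.505),\\
n&=\frac{2S_*q_*-mk_2v_*-\gamma_0f'_*}{3au_*^2+k_1}\in(1.01,1.04).
\end{align*}
Then $\kappa=1+m-n>0.412$.
With $(\xi,\eta,\zeta)=U-U_*$, define
\[
\alpha=-n+0.9\,\xi/u,\quad\beta=1+1.5\eta,\quad\gamma=\gamma_0+5\zeta,
\]
and
\[
\Psi=\kappa(R_0-R_*)+\alpha(A-R_0)+\beta(B-R_0)+\gamma(f-w).
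\]
The central step is to show that, for some $\nu>0$,
\begin{equation}
\Psi\le-\nu|U-U_*|^2\quad\text{on }K.\label{cert}
\end{equation}

Let $\sigma=q+q_*$, and define $f_1(u)$ and $f_2(u)$ by $f-w_*=f_1\xi=f'_*\xi+f_2\xi^2$.
We use the identities
\begin{align*}
(A-R_0)/u&=-a[1/(uu_*)+u+u_*]\xi-k_2\eta,\\
R_0-R_*&=k_2(u\eta+v_*\xi),\\
q^2-q_*^2&=-\sigma(\xi+1.25\eta).
\end{align*}
The terms of $\Psi$ that are linear in $U-U_*$ cancel, and we obtain exactly
\begin{align*}
\Psi={}&S_*(\xi+1.25\eta)^2+(m-0.9)k_2\xi\eta\\
&+[na(u+2u_*)+\gamma_0f_2]\xi^2\\
&-0.9a[1/(uu_*)+u+u_*]\xi^2\\
&-1.5\eta[S_*\sigma(\xi+1.25\eta)+k_2u\eta+k_2v_*\xi]\\
&+\zeta(J_1\xi+J_2\eta)-5\zeta^2,
\end{align*}
with $J_1=5f_1-b\sigma$ and $J_2=b(1.5q^2-1.25\sigma)$.
Completing the square in $\zeta$ gives
\[
\Psi=-H_1\xi^2-H_2\eta^2+H_3\xi\eta-5\Bigl(\zeta-\frac{J_1\xi+J_2\eta}{10}\Bigr)^2,
\]
where
\begin{align*}
H_1={}&0.9a[1/(uu_*)+u+u_*]-na(u+2u_*)\\
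&-S_*-\gamma_0f_2-J_1^2/20,\\
H_2={}&1.5k_2u+S_*(1.875\sigma-1.5625)-J_2^2/20,\\
H_3={}&S_*(2.5-1.5\sigma)+J_1J_2/10\\
&+(m-0.9)k_2-1.5k_2v_* .
\end{align*}

On $K$ we have $1.098-u\le\sigma\le1.466-u$ and $-0.135\le q\le0.852$.
The latter gives $-13.3\le J_2\le-6.1$.
The last line of $H_3$ lies in $[-158,-156.9]$, and
\begin{align*}
uH_1&\ge31.5-u(51.3+2.1u+\gamma_0f_2+J_1^2/20),\\
H_2/u&\ge328+12.9/u .
\end{align*}
We now treat the three pieces of $f$ separately.
\begin{itemize}
\item For $u\le0.2$, $f_1=w_*/|\xi|$ and $f_2=(f'_*-f_1)/|\xi|$.
\item For $0.2\le u\le0.5$, $f_2=(1.05-2u_*-u)/0.0135$. Here $f_1$ is concave, so its minimum is at an endpoint, and $f_1\le\max f'=5$.
\item For $u\ge0.5$, $f_1=(1-w_*)/\xi$. Here $f_2=(f_1-f'_*)/\xi$ is convex in $1/\xi$, so its maximum is at an endpoint.
\end{itemize}
The resulting bounds are collected in Table~\ref{bounds}.
In its middle column, the bound on $uH_1$ comes from the minimum of $31.5-119.3u+255.9u^2$.
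In every column $H_3^2<4H_1H_2$ with a uniform margin, which proves Eq.~(\ref{cert}).

\begin{table}[t]
\caption{Bounds on $K$ used to prove Eq.~(\ref{cert}). The last two rows are computed from the three rows above them.}\label{bounds}
\begin{ruledtabular}
\begin{tabular}{lccc}
$u$&$[0.14,0.2]$&$[0.2,0.5]$&$[0.5,0.76]$\\\hline
$\sigma$&$[0.898,1.326]$&$[0.598,1.266]$&$[0.338,0.966]$\\
$f_1$&$[2.92,3.77]$&$[2.18,5]$&$[0.52,2.27]$\\
$J_1$&$[-6.1,4.9]$&$[-8.9,15.7]$&$[-12.5,6.1]$\\
$\gamma_0f_2\le$&17&$55.6-258u$&$-34.7$\\
$uH_1\ge$&17.3&17.5&11.7\\
$H_2/u\ge$&392&353&344\\
$|H_3|\le$&143&153&121\\\hline
$4H_1H_2\ge$&27126&24710&16099\\
$H_3^2\le$&20449&23409&14641
\end{tabular}
\end{ruledtabular}
\end{table}

Let $W(U)$ be a function with gradient $(\alpha,\beta,\gamma/k_3)$.
Equations~(\ref{u})--(\ref{w}) and an integration by parts give
\begin{multline}
\frac{d}{dt}\int W\,dx+\kappa\int(R-R_*)\,dx\\
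=\int\bigl[\Psi+h-\alpha'(u)\nabla u\cdot D\nabla u\bigr]dx,\label{balance}
\end{multline}
where the heating contributes
\[
h=-\alpha u\,\Delta k_1+(\kappa-\alpha-\beta)uv\,\Delta k_2+\gamma(f-w)\frac{\Delta k_3}{k_3}.
\]
Since $\alpha'=0.9u_*/u^2>0$, diffusion can only lower the right side of Eq.~(\ref{balance}).
On $K$,
\begin{align*}
-\alpha u&=(n-0.9)u+0.9u_*<0.484,\\
(\kappa-\alpha-\beta)uv&=[(m-0.9-1.5\eta)u+0.9u_*]v<0.114 .
\end{align*}
Also $-0.62<\gamma<5w$, so $\gamma(f-w)\le1.25$.
Equation~(\ref{dk}) now gives $h\le4.52\,\theta/5$.
Because $W$ is bounded on $K$, averaging Eq.~(\ref{balance}) over time proves Theorem~2.
For one spot on a ring $\langle\theta\rangle\le25.07/L$, and Eq.~(\ref{upper}) follows.

The term $-\nu|U-U_*|^2$ gives further information.
If the running average of $R$ eventually stays above $R_*-O(1/L)$, then $\langle|U-U_*|^2\rangle=O(1/L)$.
Thus every nearly optimal policy keeps most of the surface close to $U_*$.

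{\bf Time Sharing of the Spot.}
A spot that moves quickly among several positions acts like several weaker spots.
A {\it relaxed control} is a nonnegative measure $\mu$ of mass at most 1 on the set $[0,1]\times\Omega$ of pairs $(p,X)$.
It acts in Eqs.~(\ref{u})--(\ref{w}) through
\[
\Delta k_i(x)=\int\Delta k_i\bigl(5pg(x-X)\bigr)\,d\mu .
\]
Equations~(\ref{dk}) and~(\ref{faces}) remain valid, with $\theta=\int5pg\,d\mu$.
We let $\mu_0$ be the uniform probability measure on $[0,1]\times\Omega$.
Distances between states are measured in the maximum norm.

{\it Given a finite time and an accuracy, every trajectory produced by a time-dependent relaxed control can be followed to that accuracy by an actual policy. The speed required can be chosen independently of the control and of the initial state.}

To see this, divide $[0,1]\times\Omega$ into small cells and time into short slots.
In each slot, visit one point of every cell, and stay there for slightly less than the time that $\mu$ assigns to that cell.
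Use the remaining time to travel with the beam off.
The slot averages of the actual and relaxed $\Delta k_i$ then differ by an arbitrarily small amount, uniformly in $x$.

The equations are affine in the $\Delta k_i$, with coefficients
\[
G_1=-(u,0,0),\quad G_2=-uv(1,1,0),\quad G_3=(0,0,f-w).
\]
The variation of constants formulas for the two solutions therefore differ by a Lipschitz term and by
\[
\int_0^te^{(t-t')\mathcal D}\sum_i(\Delta k_i^{\rm act}-\Delta k_i^{\rm rel})\,G_i\bigl(U(t')\bigr)\,dt'.
\]
Here $\mathcal D$ is the diffusion operator acting on the first component, and $U$ is the relaxed trajectory.
Short intervals near $t'=0$ and $t'=t$ contribute little, since the integrand is bounded.
Elsewhere $e^{(t-t')\mathcal D}$ and $U(t')$ are uniformly continuous in $t'$, in norm and uniformly over initial states in $K$, by parabolic smoothing.
They can thus be frozen on each slot, and the integral is small.
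Gronwall's inequality completes the argument.

{\bf Holding an Unstable Steady State.}
The laser cannot cool.
A weak uniform background illumination removes this difficulty locally, because the background can be reduced as well as increased.

{\it Let $\bar U(x)$ be a steady state in $K$, with $q>0$, for a relaxed control $\bar\mu\ge\varepsilon\mu_0$ of mass at most $1-\varepsilon$, where $\varepsilon>0$. There is a bounded linear map $\mathcal F$, from states to continuous functions of $(p,X)$, such that the feedback
\begin{equation}
\mu=\bar\mu+\mathcal F(U-\bar U)\,\mu_0\label{feedback}
\end{equation}
is admissible near $\bar U$ and makes $\bar U$ exponentially stable.}

Let $\mathcal L$ be the linearization at $\bar U$, acting on continuous functions, and put $\bar k_i=k_i+\Delta k_i(x)$.
It generates an analytic semigroup.
Replacing its first column by $(\nabla\cdot D\nabla-1,0,0)^T$ gives a triangular operator whose other diagonal entries are $-2.5Sq-\bar k_2u$ and $-\bar k_3$.
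The spectrum of that operator lies in ${\rm Re}\,\lambda\le-k_3$.
The difference between the two operators acts only on $u$, so it is relatively compact.
The spectrum of $\mathcal L$ in ${\rm Re}\,\lambda\ge0$ therefore consists of finitely many eigenvalues of finite multiplicity.

By the Hautus test, these eigenvalues can all be moved into the left half-plane by feedback, provided that no corresponding adjoint eigenvector annihilates every input~\cite{Hautus,Triggiani}.
Suppose that an adjoint eigenvector $\psi=(\psi_u,\psi_v,\psi_w)$, a triple of complex measures, does annihilate them.
Then
\[
\sum_i\int\Delta k_i\bigl(5pg(x-X)\bigr)\,G_i(\bar U)\cdot d\psi=0
\]
for all $p$ and $X$.
We differentiate at $p=0$ and note that $G_3(\bar U)=0$.
Since no Fourier coefficient of $g$ vanishes,
\begin{equation}
k_1'u\,\psi_u+k_2'uv\,(\psi_u+\psi_v)=0,\label{annih}
\end{equation}
where $k_i'=k_i\epsilon_i/541>0$.
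With $z=\lambda+2.5Sq$, the last two adjoint equations are
\[
(z+\bar k_2u)\psi_v=-\bar k_2u\,\psi_u,\qquad(\lambda+\bar k_3)\psi_w=bq^2\psi_v .
\]
Equation~(\ref{annih}) becomes
\[
\left[k_1'u+k_2'uv\,\frac{z}{z+\bar k_2u}\right]\psi_u=0 .
\]
As ${\rm Re}\,z>0$, the bracket has positive real part everywhere.
Hence $\psi_u=0$ and then $\psi=0$, a contradiction.
The nonlinear terms have Lipschitz derivatives, so stability of the closed-loop linearization implies local exponential stability~\cite{Henry}.

We will use two consequences.
First, the same $\mathcal F$ stabilizes all nearby steady states belonging to nearby rate constants, with a common basin radius.
This is because their linearizations differ by small bounded operators.

Second, an actual spot can keep the surface arbitrarily close to $\bar U$ for all time.
Choose a small radius $r$, and a time in which Eq.~(\ref{feedback}) maps the ball of radius $r$ about $\bar U$ into that of radius $r/2$.
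At each multiple of this time, read the state, compute the next piece of the relaxed trajectory, and follow it to accuracy $r/2$ by time sharing.
The speed is bounded and the state stays within $O(r)$ of $\bar U$.
Equation~(\ref{v}) gives $\langle R\rangle=\langle B\rangle$, and $B$ depends only on the state.
The average rate is therefore eventually within $O(r)$ of that of $\bar U$.

{\bf Converting the Ring.}
We now prove Eq.~(\ref{lower}).
The spot is shared between two positions, which move apart slowly and push back the poisoned region.
The arc between them has to be stabilized throughout.

The construction relies on the inequality
\begin{equation}
\int_u^{0.65}\varphi(u')\,du'\ge0.006\quad\text{for }0.14\le u\le0.6 .\label{area}
\end{equation}
On $[0.5,0.65]$, $E$ lies above the polygon through the tabulated values.
There $\varphi\ge0.7E-0.003$ and $\varphi\ge-0.008$ by Eq.~(\ref{phiE}).
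The trapezoidal rule gives $\int_{0.6}^{0.65}\varphi>0.008$ and $\int_{0.5}^{0.65}\varphi>0.022$.
On $[0.418,0.5]$, the bound $E''<324$ gives
\[
\varphi\ge-0.008-162(u-0.418)(0.5-u),
\]
so this interval subtracts less than 0.0156.
Finally, setting $v=V(u)$ and $w=f(u)$ in Eq.~(\ref{cert}) gives $(\kappa-\alpha)\varphi\ge\kappa(A-R_*)$.
For $u<u_*$ we have $\alpha<0$ and $A>R_*$, so $\varphi>0$ on $[0.14,u_*)$.
Together these facts prove Eq.~(\ref{area}).

For $0\le s\le3$ define a relaxed control and a barrier by
\begin{align*}
\mu_s&=\min(s,1)\bigl[0.49(\delta_++\delta_-)+10^{-4}\mu_0\bigr],\\
u_s^+(x)&=\min\bigl\{0.68,\;u_*+\tau+0.09\max(x-\ell,0)^2\bigr\}.
\end{align*}
Here $\delta_\pm$ is the unit mass at $p=1$, $X=\pm(\ell+0.86)$.
The parameters $\ell$ and $\tau$ vary continuously in three stages.
For $s\le1$ they are $\ell=0$ and $\tau=0.68-u_*$.
For $1\le s\le2$, $\tau$ decreases to 0.
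For $2\le s\le3$, $\ell$ increases to $L/2-16$.

We look for steady states that are even in $x$.
Eliminating $v$ and $w$ as before leaves, on $[0,L/2]$,
\begin{equation}
u''=e_s(u,x)-\varphi(u),\qquad u'(0)=u'(L/2)=0 .\label{bvp}
\end{equation}
The term $e_s$ is the extra removal of CO caused by heating.
Raising $k_2$ lowers $V$ and raises $k_2uV$, so for $u\le0.68$
\begin{equation}
\Delta k_1u\le e_s\le(\Delta k_1+0.3\Delta k_2)u\le1.5\theta .\label{e}
\end{equation}
Let $\mathcal O$ be the set of pairs $(s,u)$, with $u\in C[0,L/2]$, such that
\[
0.14<u(x)<u_s^+(x),\qquad u(L/2)>0.65 .
\]
We claim that no solution of Eq.~(\ref{bvp}) lies on the boundary of $\mathcal O$ relative to $[0,3]\times C[0,L/2]$.
There are three cases.

(a) The solution touches 0.14.
At that point $u''\ge0$, whereas Eq.~(\ref{faces}) gives $u''<0$.

(b) The solution touches $u_s^+$ at a point $x_0$.
If $u(x_0)=0.68$, this is a maximum, whereas $u''\ge-\varphi(0.68)>0$.
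Otherwise $s>1$.
If $x_0<\ell$, then $u$ has a local maximum equal to $u_*$, whereas $u''=e_s>0$.
If $x_0\ge\ell$, then $u''(x_0)\le0.18$ and $x_0-\ell<1.71$.
The point is thus within 0.86 of a heated position.
The full spot would raise the temperature there by more than 4.15~K, so
\[
\Delta k_1>0.49\,k_1\bigl(e^{35.35\times4.15/545.15}-1\bigr)>1.34 .
\]
Equations~(\ref{phiup}) and~(\ref{e}) now give $u''(x_0)>0.18$, a contradiction.

(c) The solution has $u(L/2)=0.65$.
The interval $[L/2-5.6,L/2]$ is more than 9.5 away from both heated positions.
On it $\theta\le5(3\times10^{-5}+10^{-4})$, so $e_s<10^{-3}$.
Follow the solution inward from $L/2$.
While $u\in[0.6,0.65]$ we have $u''<-0.122$, so $u$ falls to 0.6 within a distance 0.91.
From there on, Eq.~(\ref{area}) gives
\[
\tfrac12u'^2\ge\int_u^{0.65}(\varphi-10^{-3})\,du'>0.005 .
\]
Thus $|u'|>0.1$, and $u$ crosses 0.14 within a further distance 4.6.
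This contradicts $u\ge0.14$, and the claim is proved.

At $s=0$ the only solution in $\mathcal O$ is $u\equiv u_q$.
Indeed, $\varphi<0$ above $u_q$, so $u\le u_q$, and $u(L/2)=u_q$ forces $u\equiv u_q$.
If instead $0.65<u(L/2)<u_q$, then $\frac12u'^2=\int_u^{u(L/2)}\varphi$.
By Eq.~(\ref{area}) and the positivity of $\varphi$ on $[0.6,u_q)$, this integral is positive for every smaller $u\ge0.14$.
Hence $u'$ cannot vanish at $x=0$.

We rewrite Eq.~(\ref{bvp}) as the compact fixed point problem $u=(1-\partial_x^2)^{-1}(u+\varphi-e_s)$, with Neumann conditions.
Its degree at $s=0$ is 1, because $\varphi'(u_q)<0$.
The Leray-Schauder continuation theorem~\cite{Leray} applies to such a problem on a bounded open set with no solutions on its boundary and nonzero degree at one end of the parameter interval.
It gives a compact connected set of solutions that meets both ends.
We thus obtain a connected set $\mathcal C$ of relaxed steady states that contains $U_q$ and a state $\bar U$ with $s=3$.

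Call a point of $\mathcal C$ reachable if relaxed controls can bring the surface from $U_q$ arbitrarily close to it in finite time.
Every point with $s>0$ is stabilized by a feedback of the form~(\ref{feedback}).
The point with $s=0$ is stable with $\mathcal F=0$, by the spectral argument above and the decay of its Fourier modes.
Because the basin radius is locally uniform, each point has a neighborhood in $\mathcal C$ whose members all lie in the interiors of one another's basins.
In such a neighborhood either every point is reachable or none is.
The reachable set is therefore both open and closed in $\mathcal C$.
It contains $U_q$, so it is all of $\mathcal C$.
By time sharing, an actual spot can bring the surface close to $\bar U$ and then hold it there.

It remains to estimate the rate of $\bar U$.
Integrating Eq.~(\ref{u}) gives $\int R\,dx=\int[A(u)-\Delta k_1u]\,dx$.
For $|x|\le L/2-16$ we have $u<u_*$, so $A>R_*$.
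On the remaining arc, of length 32, $A>A(0.68)>3.99$.
The total deficit $\int(R_*-R)\,dx$ is therefore at most
\[
32\,(9.871-3.99)+0.68\times3.42\times5.014<199.9 .
\]
A small enough holding radius $r$ gives Eq.~(\ref{lower}) and completes the proof of Theorem~1.

{\bf Anisotropic Diffusion and Two Dimensions.}
Theorem~2 already covers the periodic diffusion coefficient used in Ref.~\cite{Qiao} to represent anisotropy, as well as the full two-dimensional surface.
The conversion argument used $D=1$ and one dimension.
It can be bypassed if the CO pressure may be varied during a finite start-up period.

{\it Theorem 3. Let $\Omega$, $D$ and $\delta>0$ be arbitrary, and let the surface start in the quenched state. After a finite start-up in which $p_{\rm CO}$ is varied, a feedback policy at the original pressures keeps the whole surface within $\delta$ of $U_*$ for all time, with $\langle\theta\rangle<\delta$.}

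Take $\bar\mu=\varepsilon\mu_0$, for which the $\Delta k_i$ are uniform and of order $\varepsilon$.
Since $\varphi$ changes sign at $u_*$, there is a uniform steady state $U_\varepsilon$ that tends to $U_*$ as $\varepsilon\to0$.
Prescribe a uniform $u(t)$ that goes from $u_q$ to $u_\varepsilon$ with $|\dot u|\le1$ and then stays constant.
The solutions of Eqs.~(\ref{v}) and~(\ref{w}) converge to $v_\varepsilon$ and $w_\varepsilon$.
Equation~(\ref{u}) is satisfied if $a$, which is proportional to $p_{\rm CO}$, is set to
\[
a(t)=\frac{\dot u+\bar k_1u+\bar k_2uv}{1-u^3}>0 .
\]
The time sharing argument applies unchanged to this finite trajectory.
Once the state is close enough to $U_\varepsilon$, we restore the pressure and hold the state with the spot.
The feedback keeps $\mu\le2\varepsilon\mu_0$, so $\langle\theta\rangle\le10\varepsilon$.
Taking $\varepsilon$ and $r$ small proves the theorem.

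With such a start-up, the supremum of $\langle R\rangle$ lies between $R_*$ and $R_*+56/L$ on any ring, isotropic or not.
In two dimensions $\int g\,dx\le8\pi$, and it lies between $R_*$ and $R_*+277/|\Omega|$.

\section{Summary and conclusions}

We have determined, up to a term of order $1/L$, the largest average CO$_2$ production rate that one laser spot can sustain in the setting of Qiao {\it et al.}
On their ring the best enhancement is between 133\% and 144\%.
This is more than six times that of their stable dragged pulses, and nearly twice the peak of their unstable branch.
It does not fade as the ring becomes longer, because the state being maintained solves the unforced equations and the laser mainly corrects departures from it.
In one or two dimensions, no pattern and no heating protocol covered by Theorem~2 exceeds the rate of this state by more than $2.2\langle\theta\rangle$.

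These are results about the model, at the stated conditions.
The policies need power modulation and a measurement of the surface state, neither of which constant-speed dragging requires.
The spot speed and the conversion time are finite, but we have not estimated them, nor the measurement accuracy needed.
They may be demanding, since short-wavelength unstable modes couple to the spot only through the Fourier tail of $g$.
At very high speeds the assumption of instantaneous heating would also have to be revisited.

Quantitative estimates of these requirements are the natural next step toward an experiment.
It also remains open how much of the gain can be kept by policies that are stable without feedback, and whether the laser alone can convert a large two-dimensional surface.

\begin{thebibliography}{99}
\bibitem{Horn} F. J. M. Horn and R. C. Lin, Ind. Eng. Chem. Process Des. Dev. {\bf 6}, 21 (1967).
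\bibitem{Bailey} J. E. Bailey, Chem. Eng. Commun. {\bf 1}, 111 (1973).
\bibitem{Aris} R. Aris and N. R. Amundson, Chem. Eng. Sci. {\bf 7}, 121 (1958).
\bibitem{Hjelmfelt} A. Hjelmfelt and J. Ross, J. Phys. Chem. {\bf 98}, 1176 (1994).
\bibitem{Imbihl} R. Imbihl and G. Ertl, Chem. Rev. {\bf 95}, 697 (1995).
\bibitem{Wolff} J. Wolff, A. G. Papathanasiou, I. G. Kevrekidis, H. H. Rotermund, and G. Ertl, Science {\bf 294}, 134 (2001).
\bibitem{twists} A. G. Papathanasiou, J. Wolff, I. G. Kevrekidis, H. H. Rotermund, and G. Ertl, Chem. Phys. Lett. {\bf 358}, 407 (2002).
\bibitem{Punckt} C. Punckt, M. Stich, C. Beta, and H. H. Rotermund, Phys. Rev. E {\bf 77}, 046222 (2008).
\bibitem{Qiao} L. Qiao, X. Li, I. G. Kevrekidis, C. Punckt, and H. H. Rotermund, Phys. Rev. E {\bf 77}, 036214 (2008); arXiv:0710.2161.
\bibitem{Tobasco} I. Tobasco, D. Goluskin, and C. R. Doering, Phys. Lett. A {\bf 382}, 382 (2018); arXiv:1705.07096.
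\bibitem{Angeli} D. Angeli, R. Amrit, and J. B. Rawlings, IEEE Trans. Autom. Control {\bf 57}, 1615 (2012).
\bibitem{Warga} J. Warga, {\it Optimal Control of Differential and Functional Equations} (Academic, New York, 1972).
\bibitem{Azmi} B. Azmi, K. Kunisch, and S. S. Rodrigues, arXiv:2011.13546.
\bibitem{Coron} J.-M. Coron and E. Tr\'elat, SIAM J. Control Optim. {\bf 43}, 549 (2004).
\bibitem{Pouchol} C. Pouchol, E. Tr\'elat, and E. Zuazua, Nonlinearity {\bf 32}, 884 (2019); arXiv:1805.10786.
\bibitem{KEE} K. Krischer, M. Eiswirth, and G. Ertl, J. Chem. Phys. {\bf 96}, 9161 (1992).
\bibitem{Bar} M. B\"ar, N. Gottschalk, M. Eiswirth, and G. Ertl, J. Chem. Phys. {\bf 100}, 1202 (1994).
\bibitem{Hautus} M. L. J. Hautus, Indag. Math. {\bf 31}, 443 (1969).
\bibitem{Triggiani} R. Triggiani, J. Math. Anal. Appl. {\bf 52}, 383 (1975).
\bibitem{Henry} D. Henry, {\it Geometric Theory of Semilinear Parabolic Equations} (Springer, Berlin, 1981), Chap.~5.
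\bibitem{Leray} J. Leray and J. Schauder, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 51}, 45 (1934).
\end{thebibliography}

\end{document}
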